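\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm Tr}\,}
\newcommand{\Wg}{{\rm Wg}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1} {\em #2}\medskip}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Circular law and spectral gap of random unistochastic matrices, from truncations and maps on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The squared moduli of the elements of a Haar unitary or orthogonal matrix form a doubly stochastic matrix. We prove that its non-trivial eigenvalues obey the circular law, and that the largest of them has modulus asymptotic to $\sqrt{1/N}$ in the unitary case and to $\sqrt{2/N}$ in the orthogonal case. We also obtain the quarter-circle law and the edge of the singular values. The main tool is a bound on joint cumulants, which comes from expanding a truncation of the Haar matrix in terms of maps.
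\end{abstract}

\section{Introduction}

\subsection{Background}

Let $U$ be distributed according to Haar measure on the unitary group $\U(N)$ or on the orthogonal group $\O(N)$. The matrix $B$ with elements
\be B_{ij}=|U_{ij}|^2 \ee
is doubly stochastic, and is called unistochastic or orthostochastic, respectively. We write its eigenvalues as $1,\lambda_2,\dots,\lambda_N$, in order of decreasing modulus, and its singular values as $1\ge s_2\ge\dots\ge s_N$.

The spectrum of $B$ has been studied since 2001, motivated by quantum chaos \cite{tanner}. Berkolaiko used low moments of the singular values to show that $\lambda_2\to0$ in the unitary case \cite{berk}. His numerical work, and that of \.Zyczkowski, Ku\'s, S{\l}omczy\'nski and Sommers \cite{zkss}, led to the conjecture that $|\lambda_2|\sim N^{-1/2}$ and that the non-trivial eigenvalues fill a disk uniformly, like those of a real Gaussian matrix. Oliveira and Novaes \cite{oliveira} extended the numerical evidence to other groups and symmetric spaces, and supported it by computing some averages with Weingarten functions. The simplest averages, for $\U(N)$, are
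\be \langle\tr B^2\rangle=1+\frac1{N+1},\qquad \langle\tr BB^T\rangle=1+\frac{N-1}{N+1}.\ee
To our knowledge, neither part of the conjecture has been proved.

The circular law is known for independent elements \cite{bai,taovu}, for Markov matrices with independent rows \cite{bcc}, for the uniform measure on doubly stochastic matrices \cite{nguyen} and for exchangeable elements \cite{acw}. These results do not cover $B$. Any two of its elements are correlated, and they are not exchangeable. In the orthogonal case $B$ even lies in a set having only about half the dimension of the set of doubly stochastic matrices.

We prove both parts of the conjecture, for both groups. Our starting point is an idea of Novaes \cite{novaes}: a polynomial Haar integral can be computed inside any corner of $U$ that contains the relevant elements, and the law of that corner is a perturbed Gaussian, to which Wick's rule applies. He used this to write Weingarten functions as sums over maps. We apply it to cumulants of the elements of $B$, whose size is then dictated by Euler's formula, and this lets us compare $B$ with a Gaussian matrix. A separate argument, which takes that comparison as input, bounds the smallest singular value.

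The results are stated next, and Section 2 collects the tools we need. Sections 3 and 4 contain the proofs for the two groups. Symmetric unistochastic matrices are treated in an Appendix.

\subsection{Results and discussion for the unitary group}

Let $\one=(1,\dots,1)^T$, let $\HH\subset\mathbb{C}^N$ be its orthogonal complement, of dimension $n=N-1$, and let $P$ be the orthogonal projector onto $\HH$. Define
\be\label{defX} X=\sqrt{N+1}\,PBP,\qquad G=\frac1{\sqrt n}\,P\Xi P,\ee
where $\Xi$ is the $N\times N$ corner of an infinite array of independent standard real Gaussians, independent of $U$. On $\HH$, the eigenvalues of $X$ are $\sqrt{N+1}\,\lambda_i$, $i\ge2$, and $G$ is a real Ginibre matrix.

Spectra, determinants and inverses of such matrices are taken on $\HH$, and scalars added to them are multiples of $P$. For example, $X-z$ means $X-zP$. An event holds with \emph{overwhelming probability} if it fails with probability $O(N^{-D})$ for every $D$. Almost sure limits hold for any joint distribution of the Haar matrices of different dimensions.

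\subsubsection{Singular values and traces}

Let $\cc$ be a circular element of variance one in a $C^*$-algebra with faithful trace ${\rm tr}$.

\stmt{Theorem 1}{For every polynomial $p$ in two non-commuting variables, almost surely,
\be\label{strong} \frac1N\tr p(X,X^T)\to{\rm tr}\,p(\cc,\cc^*),\qquad \|p(X,X^T)\|\to\|p(\cc,\cc^*)\|.\ee
In particular $\sqrt N s_2\to2$, and the numbers $\sqrt Ns_i$, $i\ge2$, have limiting density $\pi^{-1}\sqrt{4-x^2}$ on $[0,2]$. Moreover, the traces $\tr X^k$, $k\ge1$, converge jointly in distribution to independent real Gaussians with variance $k$ and mean $(1+(-1)^k)/2$.}

\subsubsection{Eigenvalues}

\stmt{Theorem 2}{Almost surely, the empirical distribution of $\sqrt N\lambda_2,\dots,\sqrt N\lambda_N$ converges weakly to the uniform distribution on the unit disk, and
\be \sqrt N\,|\lambda_2|\to1.\ee
Moreover, for every $D>0$ the smallest singular value satisfies
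\be\label{smin} \sup_{|z|\le4}\PP\left(s_{\min}(X-z)<N^{-D-54}\right)\le C_DN^{-D}.\ee}

The proof gives a rate. With overwhelming probability, every $C^2$ function $\varphi$ supported in $|z|<4$ satisfies
\be\label{rate} \Big|\sum_{x\in{\rm spec}\,X}\varphi(x)-\sum_{x\in{\rm spec}\,G}\varphi(x)\Big|\le N^{1-1/500}\,\|\nabla^2\varphi\|_\infty.\ee
We have not optimized the exponents. The numerical work also suggests agreement with the Ginibre ensemble at the scale of the eigenvalue spacing, and this we do not prove.

\subsection{Results and discussion for the orthogonal group}

\stmt{Theorem 3}{Let $U$ be Haar distributed on $\O(N)$ and let $X=\sqrt{N/2+1}\,PBP$. Then Theorems 1 and 2 and Eq.~(\ref{rate}) hold, with $\sqrt N$ replaced by $\sqrt{N/2}$. In particular, the circular law holds and $|\lambda_2|\sim\sqrt{2/N}$.}

For both groups the reference ensemble is the \emph{real} Ginibre ensemble. At the level of our results, the group determines only the scale.

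\subsection{Connection with physics}

If $U$ propagates waves on a graph, then $B$ is the Markov chain describing the corresponding classical motion, and its eigenvalues govern the decay of classical correlations. Tanner proposed that the gap $1-|\lambda_2|$ decides whether the quantum spectrum has random matrix statistics \cite{tanner}. For a Haar unitary propagator, Theorem 2 says that the slowest classical decay rate is $\frac12\log N+o(1)$ per step.

\section{Basic concepts}

Throughout, $N$ is large and $C,c$ are positive constants that may change from line to line. Estimates involving $z$ are uniform in $|z|\le4$. Lipschitz constants refer to the Hilbert--Schmidt norm. We abbreviate $p(X,X^T)$ as $p(X)$.

\subsection{Partitions and cumulants}

A partition $\sigma$ of a finite set has $|\sigma|$ blocks, and $\sigma\le\pi$ means that $\sigma$ refines $\pi$. A sequence $i=(i_1,\dots,i_k)$ defines the partition $\ker i$ of its positions according to equal values. We set $\delta_\sigma(i)=1$ if $\sigma\le\ker i$, and $\delta_\sigma(i)=0$ otherwise. Joint cumulants are defined by
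\be\label{momcum} \langle\xi_1\cdots\xi_k\rangle=\sum_\pi\prod_{b\in\pi}\kappa(\xi_a:a\in b).\ee
There are at most $k!$ partitions of $k$ elements, and their M\"obius function is bounded by $k!$. A M\"obius inversion therefore costs at most a factor $k^{2k}$ in our estimates.

\subsection{Sums associated with graphs}

Let $\Gamma$ be a graph with $V$ vertices, loops and multiple edges being allowed. Contracting its two-edge-connected components gives a forest, whose edges are the bridges of $\Gamma$. Let $\rr(\Gamma)$ be the number of nodes of degree zero in this forest, plus half the number of nodes of degree one. Suppose each edge $e$, with ends $e_-$ and $e_+$, carries an $N\times N$ matrix $W_e$. Mingo and Speicher \cite{mingo} proved that
\be\label{MS} \Big|\sum_{x_1,\dots,x_V=1}^N\prod_e(W_e)_{x_{e_-}x_{e_+}}\Big|\le N^{\rr(\Gamma)}\prod_e\|W_e\|.\ee

\stmt{Lemma 1}{Identifying two vertices lowers $\rr$ by at most one. If every connected component has at least two vertices, then $\rr\le V/2$.}

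\emph{Proof.} A node of degree $d$ contributes $\max(0,1-d/2)$. If the two vertices belong to different trees, their nodes merge and their degrees add, which costs at most one. If they belong to the same node, nothing changes. Otherwise the path between their nodes is contracted, and only its two ends can have been leaves. For the second claim, a component with $v\ge2$ vertices contributes at most $\max(1,v/2)=v/2$. \qed

\subsection{Real Gaussian matrices}

We use the following known facts.

\begin{enumerate}
\item[(G1)] $\PP(\|G\|>3)\le Ce^{-cN}$, and $\langle(1+\|G\|)^k\rangle\le C^k$ for $k\le N$.
\item[(G2)] The limits (\ref{strong}) hold for $G$, the first one also on average \cite{schultz}. Since $\|p(G)\|$ is Lipschitz on $\|G\|\le3$, Gaussian concentration gives $\PP(\|p(G)\|>\|p(\cc)\|+\epsilon)\le Ce^{-cN}$ for fixed $\epsilon>0$. Also $\|\cc\|=2$ and $\|\cc^k\|\le k+1$ \cite{baiyin}.
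\item[(G3)] $G$ satisfies the circular law almost surely \cite{bai,taovu}.
\item[(G4)] The traces $\tr G^k$ have the joint limit described in Theorem 1 \cite{bcg}. Their moments are bounded, because a Wick pairing of $2j$ letters leaves at most $j$ free indices. Hence the joint moments converge too.
\end{enumerate}

The next estimate is standard (see \cite{taovu}), and we include its short proof.

\stmt{Lemma 2}{Let $\eta=N^{-1/450}$. With overwhelming probability, $G-z$ has at most $C\eta N$ singular values below $\eta$. Also, $\PP(s_{\min}(G-z)<N^{-D-2})\le CN^{-D}$.}

\emph{Proof.} Write $G-z$ in a real orthonormal basis of $\HH$ and delete $k=\lceil\eta n\rceil$ rows. Let $d_a$ be the distance from a remaining row to the span of the other remaining rows. Given those rows, $d_a$ is an $n^{-1/2}$-Lipschitz function of a standard Gaussian vector, and $\langle d_a^2\rangle\ge k/n$. So $d_a^2\ge k/(4n)$ except with probability $Ce^{-ck}$.

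The inverse squares of the singular values of the reduced matrix sum to $\sum_ad_a^{-2}\le4n^2/k$. By interlacing, $G-z$ has at most $k+4\eta^2n^2/k$ singular values below $\eta$.

When no row is deleted, $s_{\min}\ge n^{-1/2}\min_ad_a$. A unit normal to the other rows has real or imaginary part of norm at least $2^{-1/2}$, so $\PP(d_a\le\epsilon)\le C\epsilon\sqrt n$. A union bound finishes the proof. \qed

\subsection{Haar measure and random unit vectors}

A real $\ell$-Lipschitz function on $\U(N)$ or $SO(N)$ satisfies \cite[Theorem 5.17]{meckes}
\be\label{conc} \PP(|f-\langle f\rangle|>t)\le2e^{-cNt^2/\ell^2}.\ee
We denote the columns of $U$ by $u_1,\dots,u_N$. Given at most $N/2$ of them, any other is uniform on the unit sphere of their orthogonal complement.

\stmt{Lemma 3}{Let $u$ be uniform on the unit sphere of a subspace $\EE$ of $\mathbb{R}^N$ or $\mathbb{C}^N$, with $\dim\EE\ge j+2$. Let $A$ be a complex matrix whose restriction to the complex span of $\EE$ has at least $j$ singular values $\ge\delta$. Then $\PP(\|Au\|\le\epsilon)\le(N\epsilon/\delta)^j$.}

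\emph{Proof.} The real quadratic form $\|Au\|^2$ on $\EE$ has at least $j$ eigenvalues $\ge\delta^2/2$. This is clear in the complex case. In the real case its matrix is $(S+\bar S)/2\ge S/2$, where $S$ is the compression of $A^\dag A$ in a real orthonormal basis of $\EE$.

The event thus forces $j$ real coordinates of $u$ to have modulus at most $\sqrt2\epsilon/\delta$. In real dimension $d\le2N$, their joint density is at most $\pi^{-j/2}\Gamma(d/2)/\Gamma((d-j)/2)\le(N/\pi)^{j/2}$. \qed

\section{Unitary group}

\subsection{Truncations}

Fix $k$ and consider the cumulant
\be K(i,j)=\kappa\left(NB_{i_1j_1},\dots,NB_{i_kj_k}\right).\ee
Haar measure is invariant under permutations of rows and of columns. So $K(i,j)$ depends only on $N$, $\ker i$ and $\ker j$, and we may assume that all indices are at most $k$.

Following \cite{novaes}, we compute it using only the $k\times k$ upper left corner $A$ of $U$. The density of $A$ is proportional to $\det(1-AA^\dag)^{N_0}$ on $AA^\dag<1$, where $N_0=N-2k$ \cite{forrester,novaes}. The density of $Z=\sqrt{N_0}A$ is then proportional to
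\be\label{dens} e^{-\tr ZZ^\dag}\exp\Big(-\sum_{q\ge2}\frac{N_0^{1-q}}{q}\tr(ZZ^\dag)^q\Big),\qquad ZZ^\dag<N_0.\ee
The second factor is at most one, so the region $\|Z\|>\log N_0$ is negligible to all orders in $1/N_0$. In the remaining region that factor can be Taylor expanded, with a remainder bounded by the next power of $1/N_0$ times a polynomial in $\|Z\|$. Therefore every moment of $Z$ has an asymptotic expansion obtained by termwise Gaussian integration. The same holds for cumulants, which are polynomials in the moments.

\subsection{Sum over maps}

Wick's rule represents the terms of this expansion by maps, whose edges are ribbons with a row side and a column side. Each factor $|Z_{i_aj_a}|^2$ is a marked vertex of valence two, with one corner labelled $i_a$ and the other labelled $j_a$. Each $\tr(ZZ^\dag)^q$ is an internal vertex of valence $2q$ and carries the power $N_0^{1-q}$. A map with $V$ vertices, $E$ edges and $F$ faces thus comes with
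\be N_0^{V-E}=N_0^{\chi-F},\ee
where $\chi$ is its Euler characteristic.

Weights are multiplicative over components, so only connected maps contribute to a cumulant, and these have $\chi\le2$. Along each face a single row index or a single column index is propagated. Corners with different labels must therefore lie on different faces, and $F\ge|\ker i|+|\ker j|$. In \cite{novaes} the faces that avoid the marked vertices are removed by sending the size of the corner to zero. Here they can stay, since each contributes a constant factor $k$ and only increases $F$. We conclude that, for fixed $k$,
\be\label{order} K(i,j)=O\left(N^{2-|\ker i|-|\ker j|}\right).\ee
Related estimates at fixed order are in \cite{collins,ColSni}. We need $k$ to grow with $N$, and obtain this from rationality in $N$.

\stmt{Lemma 4}{For $N\ge4k$ we have
\be\label{delta} K(i,j)=\sum_{\sigma,\tau}a(\sigma,\tau)\,\delta_\sigma(i)\delta_\tau(j),\qquad |a(\sigma,\tau)|\le(4k)^{10k}N^{2-|\sigma|-|\tau|},\ee
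where $\sigma$ and $\tau$ run over the partitions of $\{1,\dots,k\}$.}

\emph{Proof.} The moment $\langle\prod_aB_{i_aj_a}\rangle$ is a sum of at most $(2k)^{2k}$ values of the Weingarten function, the terms being determined by $\ker i$ and $\ker j$. This function is \cite{collins,ColSni}
\be \Wg^U_N(\pi)=\frac1{k!}\sum_{\lambda\vdash k}\frac{\chi_\lambda(1)\chi_\lambda(\pi)}{\prod_{(x,y)\in\lambda}(N+y-x)}.\ee
Since $\sum_\lambda\chi_\lambda(1)^2=k!$, we have $|N^k\Wg^U_N|\le2^k$ for all \emph{complex} $N$ with $|N|\ge4k$.

By inversion of (\ref{momcum}), $K(i,j)$ is therefore a holomorphic function of $1/N$ in the disk of radius $1/(4k)$, bounded there by $k^{2k}2^k(2k)^{2k}$. By (\ref{order}) it vanishes at the origin to order at least $|\ker i|+|\ker j|-2$, a number smaller than $2k$. Schwarz's lemma gives
\be |K(i,j)|\le(4k)^{6k}N^{2-|\ker i|-|\ker j|}.\ee
Two M\"obius inversions express $a(\sigma,\tau)$ through the values of $K$ at refinements of $\sigma$ and $\tau$. These have at least as many blocks, so (\ref{delta}) follows. \qed

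\subsection{Comparison with the Gaussian ensemble}

We have $X=\sqrt{N+1}(B-\langle B\rangle)$. Its covariance, seen as an operator on matrices, is supported on $\HH\otimes\HH$ and commutes with the irreducible action of $S_N\times S_N$ on that space. So it is scalar there. The variance of $B_{11}$ is $(N-1)/(N^2(N+1))$, which fixes the scalar:
\be\label{cov} \langle X_{ij}X_{kl}\rangle=\frac1nP_{ik}P_{jl}=\langle G_{ij}G_{kl}\rangle.\ee
The two ensembles thus differ only in cumulants of order three and higher. Expanding around the Gaussian matrix with the same covariance is a familiar strategy for sums of independent matrices \cite{bvh}. Here Lemma 4 takes the place of independence.

\stmt{Lemma 5}{Let $Q$ be a polynomial in two non-commuting variables, with bounded degree and coefficients. Suppose $b\ge1$ and $\PP(\|Q(G)\|>b)\le Ce^{-cN}$. Then, for $1\le q\le N^{1/200}$,
\be \left|\langle\tr Q(X)^q\rangle-\langle\tr Q(G)^q\rangle\right|\le CN^{3/4}b^q,\qquad|\langle\tr Q(X)^q\rangle|\le CNb^q.\ee}

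\emph{Proof.} Expand $Q^q$ into words and the trace into matrix elements, and apply (\ref{momcum}). There are no blocks of size one. Call a letter \emph{marked} if its block has size at least three. By (\ref{cov}) and Wick's rule, summing over pairings of the other letters amounts to replacing them by $G$ and averaging. The terms without marked letters add up to $\langle\tr Q(G)^q\rangle$.

Consider the terms with $s$ marked letters, where $3\le s\le Cq$. Resum each factor $Q$ that contains no marked letter. What remains is a linear combination, whose coefficients have total modulus at most $(Cq)^s$, of expressions
\be\label{term} \sum_\pi\sum_{i,j}\ \prod_{\beta\in\pi}\kappa(X_{i_aj_a}:a\in\beta)\ \left\langle\tr(E_1W_1\cdots E_sW_s)\right\rangle.\ee
Here $\pi$ is a partition of $\{1,\dots,s\}$ into blocks of size at least three, and $E_a$ is the matrix unit $e_{i_a}e_{j_a}^T$ or its transpose. The $W_a$ are products of $G$, $G^T$ and $Q(G)$, and do not depend on $i,j$. We have
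\be\label{Wnorm} \Big\langle\prod_a\|W_a\|\Big\rangle\le\left\langle(1+\|G\|)^{Cs}\max(1,\|Q(G)\|)^q\right\rangle\le C^sb^q.\ee
Indeed, by (G1) and Cauchy--Schwarz, the event where $\|G\|>3$ or $\|Q(G)\|>b$ contributes at most $C^qe^{-cN}$. In the same way, $|\langle\tr Q(G)^q\rangle|\le CNb^q$.

Now insert (\ref{delta}) for each block of $\pi$. This produces at most $s^{3s}$ triples $(\pi,\sigma,\tau)$ with $\sigma,\tau\le\pi$. Writing $V=|\sigma|+|\tau|$, the coefficient of such a triple is at most
\be\label{coef} (Cs)^{10s}N^{-s/2+2|\pi|-V}.\ee
The sum over $i,j$ has the form (\ref{MS}), for a graph $\Gamma$ whose $V$ vertices are the blocks of $\sigma$ and of $\tau$, and whose edges carry $W_1,\dots,W_s$.

Identify all vertices coming from the same block of $\pi$, which takes $V-|\pi|$ identifications. The trace then describes a closed walk that uses every edge once. The resulting graph is connected and has no bridge, so it has $\rr=1$. By Lemma 1, $\rr(\Gamma)\le1+V-|\pi|$, and the total exponent of $N$ is at most
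\be 1+|\pi|-s/2\le1-s/6.\ee
The difference of the two averages is therefore bounded by
\be Nb^q\sum_{s\ge3}\left(Cq^{14}N^{-1/6}\right)^s.\ee
The quantity in parentheses is below $N^{-1/12}$, and the lemma follows. \qed

\subsection{Singular values and traces}

Given $p$ and $\epsilon>0$, take $Q=p^*p/(\|p(\cc)\|+\epsilon)^2$ and $q=\lfloor\log^2N\rfloor$. By (G2), Lemma 5 applies with $b=1$. Markov's inequality then shows that, with overwhelming probability,
\be\label{upper} \|p(X)\|\le(1+\epsilon)(\|p(\cc)\|+\epsilon).\ee
Applying also (\ref{conc}) to the elements of $U$, we see that
\be \Omega=\Big\{\|X\|\le3,\ \max_{i,j}|U_{ij}|\le N^{-1/2}\log N\Big\}\ee
has overwhelming probability.

\stmt{Lemma 6}{Let $f$ be a real function which is $\ell$-Lipschitz and bounded by $N^C$ on the real matrices $A=PAP$ of norm at most $3$. Suppose $\langle f(X)^2\rangle\le N^C$. Then
\be \PP\big(\Omega\cap\{|f(X)-\langle f(X)\rangle|>t+1/N\}\big)\le2\exp\Big(-\frac{cNt^2}{\ell^2\log^2N}\Big).\ee
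The same statement holds for $G$, with $\{\|G\|\le3\}$ in place of $\Omega$.}

\emph{Proof.} On $\Omega$, the map $U\mapsto X$ has Lipschitz constant at most $3\log N$. Extend $f(X)$ from $\Omega$ to the whole group, keeping its Lipschitz constant and its bound. By Cauchy--Schwarz, this changes the average by less than $1/N$. Now use (\ref{conc}). For $G$, use Gaussian concentration instead. \qed

The first limit in (\ref{strong}) follows from (G2), Lemma 5 with $q=1$, and Lemma 6 with $\ell=C\sqrt N$. Applied to the powers of $p^*p$, it gives $\liminf\|p(X)\|\ge\|p(\cc)\|$. Together with (\ref{upper}), this gives the second limit.

Next, apply the expansion in the proof of Lemma 5 to a fixed product $\prod_a\tr X^{k_a}$. Traces without marked letters have bounded moments by (G4). There are no transposes, so every edge of $\Gamma$ joins a block of $\tau$ to a block of $\sigma$, and Lemma 1 gives $\rr(\Gamma)\le V/2$. Since $V\ge2|\pi|$, (\ref{coef}) shows that the total exponent of $N$ is at most $|\pi|-s/2\le-1/2$.

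The joint moments of the $\tr X^k$ therefore have the same limits as those of the $\tr G^k$. Gaussian laws are determined by their moments, so Theorem 1 is proved.

\subsection{The smallest singular value}

Fix $|z|\le4$ and let $Y=X-z$. Its determinant is a real-analytic function on a connected group and is non-zero at $U=1$. Hence $R=Y^{-1}$ exists almost surely. We set $R\one=0$.

From now on we take
\be Q(X)=1-\tfrac1{50}(X-z)^\dag(X-z),\qquad m=\lfloor\tfrac12N^{1/200}\rfloor.\ee
On $\|X\|\le3$ we have $0\le Q\le1$, and $\tr Q^q$ is $q\sqrt N$-Lipschitz. Lemma 5 applies with $b=1$. For $q\le m$ it also gives $\langle(\tr Q^q)^2\rangle\le N\langle\tr Q^{2q}\rangle\le CN^2$, so Lemma 6 applies as well. Hence, with overwhelming probability,
\be\label{close} |\tr Q(X)^q-\tr Q(G)^q|\le CN^{3/4}\quad\text{for all }q\le m.\ee
Lemma 2 gives $\tr Q(G)^m\le C\eta N+Ne^{-m\eta^2/50}$. Therefore, with overwhelming probability,
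\be\label{few} \tr Q(X)^m+\tr Q(G)^m\le CN^{1-1/450}.\ee
In particular, $Y$ has at most $N^{1-1/500}$ singular values below $1/N$.

If $R$ were very large it would thus be close, after normalization, to a matrix of low rank. We exclude this by estimating, from above and from below, the linear forms
\be T_{kl}(M)=\sum_{i=1}^N\overline{U_{ik}}\,U_{il}\,(M_{ik}-M_{il}),\qquad k\ne l.\ee
Notice that $|T_{kl}(M)|\le2\|M\|$. The use of local perturbations of a Haar matrix, and the separate treatment of sparse vectors, go back to Rudelson and Vershynin \cite{rv2,rv1}.

\stmt{Lemma 7}{For $t\ge4$ and $k\ne l$, we have $\PP(|T_{kl}(R^T)|>t)\le C/t$.}

\emph{Proof.} Let $\omega\in\{1,\sqrt{-1}\}$, and replace the columns $u_k$ and $u_l$ by
\be u_k\cos\theta+\omega u_l\sin\theta,\qquad u_l\cos\theta-\bar\omega u_k\sin\theta.\ee
This is the action of a one-parameter subgroup, so it preserves Haar measure. It adds to $B$ the rank-one matrix $v(e_k-e_l)^T$, where $v\in\HH$ is given by
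\be v_i=(|U_{il}|^2-|U_{ik}|^2)\sin^2\theta+{\rm Re}(\omega\overline{U_{ik}}U_{il})\sin2\theta.\ee
The determinant becomes
\be f(\theta)=\left(1+\sqrt{N+1}\,(e_k-e_l)^TRv\right)\det Y.\ee
Thus $e^{2i\theta}f(\theta)$ is a non-zero polynomial of degree at most two in $e^{2i\theta}$. If $\zeta_a$ are its roots, then $|f'/f|\le2+2\sum_a|e^{2i\theta}-\zeta_a|^{-1}$. This exceeds $t$ only on a set of angles of measure at most $C/t$. By invariance, $\PP(|f'(0)/f(0)|>t)\le C/t$. Finally,
\be \frac{f'(0)}{f(0)}=2\sqrt{N+1}\sum_i(R_{ki}-R_{li})\,{\rm Re}(\omega\overline{U_{ik}}U_{il}),\ee
and the two choices of $\omega$ together control $T_{kl}(R^T)$. \qed

Let $h=\lfloor N^{1-1/2000}\rfloor$. Call $x\in\mathbb{C}^N$ \emph{spread} if at least $20h$ of its coordinates have modulus at least $\|x\|/N$. In the next lemma $Y=X-zP$ acts on all of $\mathbb{C}^N$, so that $Y\one=Y^T\one=0$.

\stmt{Lemma 8}{With overwhelming probability, every $x\in\mathbb{C}^N$ with $\|Yx\|\le\|x\|/N$ or $\|Y^Tx\|\le\|x\|/N$ is spread.}

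\emph{Proof.} Call a vector sparse if it has at most $20h$ non-zero coordinates. For a fixed sparse unit vector, (\ref{cov}) gives $\langle\|Yx\|^2\rangle\ge\|Px\|^2\ge1-20h/N$. By Lemma 6, the event $\Omega\cap\{\|Yx\|<3/4\}$ has probability at most $2e^{-cN/\log^2N}$.

The sparse unit vectors have a $1/28$-net with at most $e^{Ch\log N}$ points, and $\|Y\|\le7$ on $\Omega$. So, with overwhelming probability, $\|Yx\|\ge\|x\|/2$ for every sparse $x$.

Now let $\|x\|=1$ and $\|Yx\|\le1/N$. Let $x'$ retain the $20h$ largest coordinates of $x$, and put $t=\|x-x'\|$. Then $(1-t)/2\le\|Yx'\|\le1/N+7t$, so $t\ge1/20$. The retained coordinates therefore have modulus at least $1/(20\sqrt N)\ge1/N$. The claim for $Y^T$ follows because $U^T$ is Haar distributed. \qed

Let $\M$ be the deterministic set of complex $N\times N$ matrices $M$ such that: i) $M=PMP$ and $\|M\|=1$; ii) the rank of $M$ is at most $N^{1-1/500}$; iii) every linear combination of $\one$ and the columns of $M$ is spread; iv) every linear combination of $\one$ and the rows of $M$ is spread.

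\stmt{Lemma 9}{With overwhelming probability, every $M\in\M$ satisfies $\max_{k\ne l}|T_{kl}(M)|\ge\frac12N^{-51}$.}

\emph{Proof.} We will show that, for a fixed $M\in\M$,
\be\label{fixedM} \PP\Big(\max_{k\ne l}|T_{kl}(M)|\le N^{-51}\Big)\le2N^{-h^2}.\ee
This suffices. A contraction of rank at most $r$ is a product of an $N\times r$ and an $r\times N$ contraction. So $\M$ contains a net of mesh $\frac14N^{-51}$, in operator norm, with at most $\exp(CN^{2-1/500}\log N)$ points. Since $h^2\sim N^{2-1/1000}$, we can take a union bound over the net.

\emph{Choice of columns.} Some row $x$ of $M$ has norm at least $N^{-1/2}$. It is orthogonal to $\one$, so by iv), for each $w\in\mathbb{C}$, at least $20h$ coordinates of $x$ lie at distance $\ge N^{-3/2}$ from $w$.

Consider the gap between the $5h$-th largest and the $5h$-th smallest real part of the coordinates, and the analogous gap for imaginary parts. One of them is at least $N^{-3/2}$. Otherwise fewer than $20h$ coordinates would lie outside a rectangle with sides shorter than $N^{-3/2}$, and we could take its center as $w$. Hence there are disjoint index sets $I$ and $L$, with $|I|=h$ and $|L|=5h$, such that $|x_k-x_l|\ge N^{-3/2}$ for all $k\in I$, $l\in L$.

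For such a pair, let $\Delta_{kl}$ be the diagonal matrix with elements $M_{ik}-M_{il}$. Then $T_{kl}(M)=u_k^\dag\Delta_{kl}u_l$ and $\|\Delta_{kl}\|\le2$. The diagonal of $\Delta_{kl}$ is orthogonal to $\one$ and has norm at least $N^{-3/2}$. By iii), for every unit vector $(\alpha,\beta)\in\mathbb{C}^2$, the matrix $\alpha1_N+\beta\Delta_{kl}$ has at least $20h$ singular values $\ge N^{-5/2}$.

\emph{The columns in $L$.} Reveal the $u_l$, $l\in L$, in increasing order. Fix $k\in I$, and let $S_l$ be the complex span of the vectors $u_{l'}$ and $\Delta_{kl'}u_{l'}$ with $l'\in L$, $l'<l$. Say that $l$ is \emph{bad} for $k$ if
\be {\rm dist}\left(\alpha u_l+\beta\Delta_{kl}u_l,\,S_l\right)<N^{-5}\ee
for some unit vector $(\alpha,\beta)$.

Given the past, $u_l$ is uniform on the sphere of a subspace of codimension at most $5h$, and $\dim S_l\le10h$. After restricting $\alpha1_N+\beta\Delta_{kl}$ to that subspace and projecting orthogonally to $S_l$, at least $5h$ singular values $\ge N^{-5/2}$ remain. Use Lemma 3 with $j=2h$ at each point of a $\frac13N^{-5}$-net of pairs $(\alpha,\beta)$. The conditional probability that $l$ is bad is then at most
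\be CN^{20}\left(2N^{-3/2}\right)^{2h}\le N^{-2h}.\ee
Consequently, the probability that some $k\in I$ has $h$ or more bad indices is at most $h2^{5h}N^{-2h^2}\le N^{-h^2}$.

Outside this event, choose for each $k\in I$ the first $4h$ indices $l$ that are not bad. Let $\Phi_k$ be the $N\times8h$ matrix formed by the corresponding vectors $u_l$ and $\Delta_{kl}u_l$. Each pair, projected orthogonally to the earlier pairs, has both singular values $\ge N^{-5}$. So the product of the singular values of $\Phi_k$ is at least $N^{-40h}$. Each of them is at most $N$, hence at least $7h$ of them are $\ge N^{-48}$.

\emph{The columns in $I$.} The matrices $\Phi_k$ are now fixed. Reveal the $u_k$, $k\in I$, in increasing order. Given the past, $u_k$ is uniform on the sphere of a subspace of codimension at most $6h$. The restriction of $\Phi_k^\dag$ to it has at least $h$ singular values $\ge N^{-48}$.

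The coordinates of $\Phi_k^\dag u_k$ are either zero or of the form $\overline{T_{kl}(M)}$. The event in (\ref{fixedM}) therefore requires $\|\Phi_k^\dag u_k\|\le N^{-50}$, which has conditional probability at most $N^{-h}$ by Lemma 3. Multiplying over $k\in I$ gives $N^{-h^2}$, and (\ref{fixedM}) follows. \qed

We can now prove (\ref{smin}). Work on the events of (\ref{few}), Lemma 8 and Lemma 9. Write the singular value decomposition on $\HH$ as $Y=\sum_a\nu_ax_ay_a^\dag$, and suppose that $\nu=\min_a\nu_a$ is below $1/N$. Put
\be M=\sum_{a:\,\nu_a<1/N}\frac{\nu}{\nu_a}\,\bar x_ay_a^T.\ee
This matrix satisfies i), and it satisfies ii) by (\ref{few}). Since $Y^T\bar x_a=\nu_a\bar y_a$ and $Yy_a=\nu_ax_a$, Lemma 8 gives iii) and iv). So $M\in\M$. Moreover $\|\nu R^T-M\|\le\nu N$, and Lemma 9 yields
\be \tfrac12N^{-51}\le\nu\Big(\max_{k\ne l}|T_{kl}(R^T)|+2N\Big).\ee
By Lemma 7, the maximum is at most $N^{D+2}$ except with probability $CN^{-D}$. Then $\nu\ge N^{-D-54}$, which is (\ref{smin}).

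\subsection{Eigenvalues}

We use Girko's method of logarithmic potentials, as in \cite{bai,taovu}. For $0<x\le1$,
\be 0\le-\log x-\sum_{q=1}^m\frac{(1-x)^q}{q}\le(1-x)^m\log\frac1x.\ee
Applied to the eigenvalues of $Y^\dag Y/50$, this gives, when $\|X\|\le3$,
\be \Big|2\log|\det Y|-n\log50+\sum_{q=1}^m\frac{\tr Q(X)^q}{q}\Big|\le\tr Q(X)^m\,\log\frac{50}{s_{\min}(Y)^2}.\ee
The same inequality holds for $G$. Let
\be g(z)=\log|\det(X-z)|-\log|\det(G-z)|.\ee
Combining (\ref{close}), (\ref{few}), (\ref{smin}) and Lemma 2, we find that for each $z$ the bound $|g(z)|\le N^{1-1/480}$ holds with overwhelming probability.

By Fubini's theorem and Markov's inequality, with overwhelming probability the part of the disk $|z|\le4$ where this bound fails has area at most $1/N$. When $\|X\|,\|G\|\le3$, the $L^2$ norm of $g$ on the disk is at most $CN$, because the logarithm is locally square integrable. The exceptional set thus contributes at most $C\sqrt N$ to the integral of $|g|$, and
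\be \int_{|z|\le4}|g(z)|\,d^2z\le CN^{1-1/480}.\ee

The difference in (\ref{rate}) equals $(2\pi)^{-1}\int g\,\nabla^2\varphi\,d^2z$, so (\ref{rate}) is proved. With (G3) and the Borel--Cantelli lemma, it implies the circular law. This in turn gives $\liminf\sqrt N|\lambda_2|\ge1$. On the other hand, by Theorem 1,
\be \limsup\sqrt N|\lambda_2|\le\lim\|X^k\|^{1/k}\le(k+1)^{1/k}\ee
for every $k$. Letting $k\to\infty$ completes the proof of Theorem 2.

\section{Orthogonal group}

Changing the sign of a row does not affect $B$. Its law is therefore the same for $\O(N)$ and for $SO(N)$. We use the former to compute cumulants, and the latter, which is connected, in the rest of the argument.

\subsection{Truncations and sum over maps}

The $k\times k$ corner $A$ now has density proportional to $\det(1-AA^T)^{N_0/2}$, with $N_0=N-2k-1$ \cite{forrester,novaes}. Thus (\ref{dens}) holds for a real matrix $Z$, with both exponents halved. The real Wick rule allows twisted ribbons, but it still joins row sides to row sides and column sides to column sides. A map again carries $N_0^{\chi-F}$, and $\chi\le2$ for every connected surface, orientable or not. This gives (\ref{order}).

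A moment of order $k$ of $B$ is a sum of at most $((2k-1)!!)^2\le(2k)^{2k}$ values of \cite{ColMat}
\be\label{WgO} \Wg^O_N(\pi)=\frac1{(2k-1)!!}\sum_{\lambda\vdash k}\frac{\chi_{2\lambda}(1)\,\omega_\lambda(\pi)}{\prod_{(x,y)\in\lambda}(N+2y-x-1)}.\ee
The zonal spherical functions satisfy $|\omega_\lambda|\le1$, and $\sum_\lambda\chi_{2\lambda}(1)=(2k-1)!!$. So $|N^k\Wg^O_N|\le2^k$ for complex $|N|\ge4k$, and Lemma 4 holds with the same constants.

\subsection{Singular values and eigenvalues}

The variance of $B_{11}$ is now $(N-1)/(N^2(N/2+1))$, so (\ref{cov}) holds with the normalization of Theorem 3. Lemmas 5 and 6 and the proof of Theorem 1 used only Lemma 4, (\ref{cov}) and (\ref{conc}). They apply unchanged, and so do (\ref{close}), (\ref{few}) and Lemma 8.

In Lemma 7 we take only $\omega=1$, which is a rotation in $SO(N)$, and replace $\sqrt{N+1}$ by $\sqrt{N/2+1}$. This suffices because $U_{ik}U_{il}$ is real. In Lemma 9 the matrices $M$ and $\Phi_k$ remain complex while the columns of $U$ are real, a situation covered by Lemma 3. The deduction of (\ref{smin}) and Section 3.6 use nothing else about the group, and Theorem 3 follows.

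\section*{Appendix - Symmetric matrices}

The third ensemble considered in \cite{zkss} is obtained from $U=U_0U_0^T$, with $U_0$ Haar distributed on $\U(N)$. In this case $B$ is symmetric.

\stmt{Theorem 4}{For this ensemble, almost surely, the numbers $\sqrt N\lambda_i$, $i\ge2$, have limiting density $(2\pi)^{-1}\sqrt{4-x^2}$ on $[-2,2]$. The largest of them tends to $2$ and the smallest to $-2$.}

Here $\langle B_{ij}\rangle=(1+\delta_{ij})/(N+1)$. We put $X=\sqrt N(B-\langle B\rangle)$, which satisfies $X=PXP$ and differs from $\sqrt NPBP$ by $o(1)$ in norm. Let $G$ now be the centered Gaussian matrix with the covariance of $X$.

\emph{Cumulants.} Any $k$ elements lie in a diagonal block $A$ of size $2k$. Its density on complex symmetric contractions is proportional to $\det(1-AA^\dag)^{(N-4k-1)/2}$ \cite{friedman}. The Gaussian part of the rescaled block has covariance $\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}$. Ribbons may thus be twisted, and each face carries one index, with no distinction between rows and columns. As in Section 3.2, a cumulant involving $v$ distinct indices is $O(N^{2-v})$. The leading term also shows that the variance of $NB_{12}$ tends to one and that of $NB_{11}$ is bounded.

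Moments of order $k$ are sums of at most $(2k)!$ values of $\Wg^O_{N+1}$ \cite{matsu}. Using (\ref{WgO}), the proof of Lemma 4 gives
\be K=\sum_\sigma a(\sigma)\delta_\sigma,\qquad|a(\sigma)|\le(Ck)^{Ck}N^{2-|\sigma|},\ee
for $N\ge Ck$, where $\sigma$ runs over the partitions of all $2k$ index positions.

\emph{The Gaussian model.} The real symmetric matrices $A=PAP$ split orthogonally into those of the form $P\Delta P$, with $\Delta$ diagonal, and those with zero diagonal. Write $G=G_0+G_1$ accordingly. The second subspace is the irreducible representation $(N-2,2)$ of $S_N$, so $G_1$ is an isotropic Gaussian vector in it.

If $G_0=P\Delta P$, then $G_{ii}=(1-2/N)\Delta_{ii}+N^{-2}\tr\Delta$, and these elements have variance $O(1/N)$. Hence $\|G_0\|\le2\max_i|G_{ii}|$ and $\langle\tr G_0^2\rangle=O(1)$, while $\langle\tr G^2\rangle\sim N$.

The same statements hold for a normalized matrix from the Gaussian Orthogonal Ensemble on $\HH$. So $G$ can be realized as $1+o(1)$ times such a matrix, plus an error whose norm exceeds $t$ with probability at most $CNe^{-cNt^2}$. It follows that $G$ satisfies (G1), that $\PP(\|G\|>2+\epsilon)\le Ce^{-cN}$, and that the moments $\langle\tr G^q\rangle/N$ tend to those of the semicircle law.

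\emph{Conclusion.} The proof of Lemma 5 now applies for $q\le\log^2N$, with $V=|\sigma|$. Taking $Q(X)=X^2/(2+\epsilon)^2$ and using Markov's inequality, as in (\ref{upper}), bounds $\|X\|$ by $(1+\epsilon)(2+\epsilon)$ with overwhelming probability. The matrix $U$ is a $2$-Lipschitz function of $U_0$ with centered elements, so Lemma 6 holds as well. Therefore the moments of $X$ converge almost surely to those of the semicircle law. Together with the bound on the norm, this proves Theorem 4.

\end{document}
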